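\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tod}{\overset{d}{\longrightarrow}}
\newcommand{\toP}{\overset{P}{\longrightarrow}}

\title{A Short Proof of Asymptotic Normality\\ with Sparse Incidental Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Penalization makes it possible to estimate the structural parameters of a linear model in the presence of sparse incidental parameters. Fan, Tang and Shi proved that the resulting estimator is asymptotically normal, with three different limits according to the number of large incidental parameters. Their proof starts by determining which observations the penalty selects. We show that this step is unnecessary. An exact identity puts the estimation error in least squares form, with a matrix that lies between two Gram matrices having the same limit. The law of large numbers and one application of Lindeberg's theorem then give a single limit law that contains all three. The proof uses only second moments and puts no condition on the magnitudes of the incidental parameters. Partial selection consistency and the limit law of the two-step estimator follow in a few lines. The same identity handles a diverging number $d$ of covariates, under $d^3=o(n)$ in place of $d^5\log d=o(n)$.
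\end{abstract}

\section{Introduction}

Limit laws for penalized estimators are often proved in two stages, as in \citet{FanLi2001}. One first shows that the penalty selects a known set of parameters, and then studies the estimator on that set. This paper concerns a problem in which the first stage can be left out. The model is
\begin{equation}\label{model}
Y_i=\mu_i^\star+X_i^T\beta^\star+\epsilon_i,\qquad i=1,\dots,n.
\end{equation}
In the terminology of \citet{NeymanScott1948}, $\beta^\star\in\mathbb R^d$ is \emph{structural} and the $\mu_i^\star$ are \emph{incidental}. Most of the $\mu_i^\star$ vanish, and the others may be thought of as gross errors in the responses.

\citet{FTS} study the estimator
\begin{equation}\label{est}
(\hat\mu,\hat\beta)\in\operatorname*{argmin}_{\mu,\beta}\
\sum_{i=1}^n(Y_i-\mu_i-X_i^T\beta)^2+2\lambda\sum_{i=1}^n|\mu_i|.
\end{equation}
Their main result, Theorem 3.3 in the numbering of the arXiv version, gives the limit law of $\hat\beta$ in three regimes. In the first, $\hat\beta$ does as well as an oracle who knows $\mu^\star$. They assume that each $\mu_i^\star$ is large, bounded or zero, and they sort the observations into nine random sets by this type and by the position of the residual relative to $\pm\lambda$. After identifying all nine sets, they solve for $\hat\beta$ and analyze the solution term by term and regime by regime. The bounded parameters are handled by two different arguments under two different hypotheses.

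Several other works are close to this problem. The estimator $\hat\beta$ is the regression estimator of \citet{Huber1973}; see \citet{Gannaz2007}, \citet{SheOwen2011} and \citet{FTS}. Linear expansions of Huber's estimator with a growing threshold are given by \citet{Gannaz2007}, who assumes convergence of the Hessian, and by \citet{Zhou2018}, who use empirical process theory in a model without incidental parameters. \citet{Beyhum2020} proves the oracle limit for a square-root version of \eqref{est} through a compatibility condition. He allows the outliers to depend on the covariates, but needs their number to be $o(\sqrt n)$. \citet{HjortPollard1993} give a general method for convex criteria, based on a uniform convergence lemma and a lemma on nearness of minimizers. Closest in technique are \citet{Tsakonas2014} and \citet{dOrsi2021}, who obtain error bounds for Huber's estimator when the outliers are independent of the design. We take from them the idea of bounding the curvature from below by the uncontaminated observations alone.

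Our observation is that, under sparsity, this lower bound is asymptotically equal to the trivial upper bound given by all the observations. The classical mean value linearization of the estimating equation therefore gives the limit law directly, and there is no need to know on which side of the threshold any contaminated residual falls. We obtain
\begin{equation}\label{law}
\frac{n}{\sqrt{V_n}}\,(\hat\beta-\beta^\star)\tod N(0,\Sigma^{-1}),
\qquad
V_n=n\sigma^2+\sum_{i=1}^n\min\{\mu_i^{\star2},\lambda^2\},
\end{equation}
where $\Sigma$ is the covariance matrix of $X_i$ and $\sigma^2$ is the variance of $\epsilon_i$. The three regimes correspond to the second term of $V_n$ being negligible, comparable to the first, or dominant.

Section \ref{sec:model} fixes the assumptions and the estimating equation. Section \ref{sec:asy} states the identity, the limit law and its consequences. Section \ref{sec:div} lets $d$ grow, and Section \ref{sec:conc} compares the proofs. All proofs are in the appendix; Appendix \ref{app:main} contains the whole proof of the main theorem.

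\section{Model and Method}\label{sec:model}

In model \eqref{model}, the pairs $(X_i,\epsilon_i)$ are independent copies of $(X_0,\epsilon_0)$. The vector $X_0$ and the error $\epsilon_0$ are independent and centered, with covariance matrix $\Sigma>0$ and variance $\sigma^2\in(0,\infty)$. Until Section \ref{sec:div}, their laws and the dimension $d$ are fixed. The vector $\mu^\star$ and the parameter $\lambda>0$ are deterministic and may depend on $n$. The number $s$ of nonzero entries of $\mu^\star$ satisfies $s=o(n)$ throughout.

We write $a_n\ll b_n$ for $a_n=o(b_n)$, and ``wpg1'' for ``with probability going to one''. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $\preceq$ is the positive semidefinite order. The limit law \eqref{law} needs one more condition.
\begin{description}
\item[Assumption (L):] $\lambda\to\infty$ and $\lambda\ll\sqrt n$.
\end{description}
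\citet{FTS} work under the next two assumptions, which together imply (L).
\begin{description}
\item[Assumption (A):] For some positive $\kappa_n,\gamma_n\ll\sqrt n$, wpg1, $\max_i\|X_i\|\le\kappa_n$ and $\max_i|\epsilon_i|\le\gamma_n$.
\item[Assumption (B):] We have $\kappa_n\ll\lambda\ll\sqrt n$, and $\alpha\gamma_n\le\lambda$ for a constant $\alpha>2$. The nonzero incidental parameters are the first $s=s_1+s_2$. Of these, $s_1$ are large, with $\min_{i\le s_1}|\mu_i^\star|\gg\lambda$, and $s_2$ are bounded, with $|\mu_i^\star|\le\gamma_n$ for $s_1<i\le s$.
\end{description}
Under (B), let $D_n^2=\sum_{s_1<i\le s}\mu_i^{\star2}$.

Let $\psi(r)=\max\{-\lambda,\min\{r,\lambda\}\}$. The function $m\mapsto(r-m)^2+2\lambda|m|$ has the unique minimizer $r-\psi(r)$. Its minimum is Huber's loss $\rho(r)$, equal to $r^2$ for $|r|\le\lambda$ and to $2\lambda|r|-\lambda^2$ otherwise. Thus $\hat\beta$ minimizes $\sum_i\rho(Y_i-X_i^T\beta)$, and
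\begin{equation}\label{select}
\hat\mu_i\ne0\quad\text{if and only if}\quad|Y_i-X_i^T\hat\beta|>\lambda.
\end{equation}
A minimizer exists because the criterion is a continuous coercive function of the fitted values. As $\rho$ is convex and $\rho'=2\psi$, the minimizers are exactly the solutions of
\begin{equation}\label{score}
\sum_{i=1}^n\psi(Y_i-X_i^T\hat\beta)\,X_i=0.
\end{equation}
If there are several, $\hat\beta$ is any measurable choice.

Finally, put $R_i=|\epsilon_i|+\|X_i\|$ and $w_i=\psi(\mu_i^\star+\epsilon_i)$, and define
\[
G=\{i:\mu_i^\star=0,\ R_i\le\lambda\},\qquad
W=\sum_{i=1}^n w_iX_i,\qquad
S=\sum_{i=1}^nX_iX_i^T,\qquad
S_G=\sum_{i\in G}X_iX_i^T.
\]
None of these objects involves the estimator.

\section{Asymptotic Properties}\label{sec:asy}

The analysis rests on the following deterministic lemma, in which $\lambda_{\min}$ denotes the smallest eigenvalue.

\begin{lem}[Least Squares Form]\label{lem:form}
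Let $\hat\beta$ solve \eqref{score}, and let $u=\hat\beta-\beta^\star$. There is a symmetric matrix $H$ such that
\begin{equation}\label{form}
Hu=W\qquad\text{and}\qquad\frac{S_G}{\max\{1,\|u\|\}}\preceq H\preceq S.
\end{equation}
Consequently,
\begin{equation}\label{bound}
\lambda_{\min}(S_G)\min\{1,\|u\|\}\le\|W\|,
\end{equation}
and the solution is unique if $\|W\|<\lambda_{\min}(S_G)$.
\end{lem}

From here one argues as for ordinary least squares. The vector $W$ is a sum of independent centered terms, whatever $\mu^\star$ may be, and sparsity makes $S_G/n$ and $S/n$ converge to the same limit.

\begin{thm}[Consistency and Limit Law of $\hat\beta$]\label{thm:law}
Under Assumption (L), the minimizer in \eqref{est} is unique wpg1, $\hat\beta\toP\beta^\star$, and \eqref{law} holds.
\end{thm}

\citet{FTS} define their estimator as the unique solution of \eqref{score} in a fixed cube around $\beta^\star$. By Theorem \ref{thm:law}, wpg1 this solution exists and equals $\hat\beta$. Under their assumptions, for large $n$,
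\begin{equation}\label{Vn}
V_n=n\sigma^2+D_n^2+s_1\lambda^2,
\end{equation}
and their main theorem follows by substitution.

\begin{thm}[The Three Regimes of \citealp{FTS}]\label{thm:main}
Let Assumptions (A) and (B) hold, and let either $s_2\ll\sqrt n/(\kappa_n\gamma_n)$ or $D_n^2\ll n$.
\begin{enumerate}
\item[(1)] For $s_1\lambda^2/n\to0$, we have $\sqrt n(\hat\beta-\beta^\star)\tod N(0,\sigma^2\Sigma^{-1})$.
\item[(2)] For $s_1\lambda^2/n\to b\in(0,\infty)$, we have $\sqrt n(\hat\beta-\beta^\star)\tod N(0,(b+\sigma^2)\Sigma^{-1})$.
\item[(3)] For $s_1\lambda^2/n\to\infty$, we have $\dfrac{n}{\lambda\sqrt{s_1}}(\hat\beta-\beta^\star)\tod N(0,\Sigma^{-1})$.
\end{enumerate}
\end{thm}

In the original statement, the alternative $D_n^2\ll n$ comes with an Assumption (C), which asks for $2+\delta$ moments of $X_0$ and a Lyapunov condition on the bounded parameters. That assumption is not needed. The further regimes in the supplement of \citet{FTS}, where $D_n^2/n$ has a positive or infinite limit, are also read off from \eqref{law} and \eqref{Vn}.

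\begin{rem}[The Oracle Property]
Least squares with $\mu^\star$ known has the limit law in case (1). By \eqref{law}, under Assumption (L), $\hat\beta$ shares this law if and only if $\sum_i\min\{\mu_i^{\star2},\lambda^2\}=o(n)$.
\end{rem}

The gap between the large and the bounded parameters plays no part in Theorem \ref{thm:law}. It does matter for the behavior of $\hat\mu$, which now follows from that of $\hat\beta$.

\begin{thm}[Partial Selection Consistency]\label{thm:select}
Under Assumptions (A) and (B), wpg1, $\{i:\hat\mu_i\ne0\}=\{1,\dots,s_1\}$.
\end{thm}

This is Theorem 3.4 of \citet{FTS}. The large parameters are detected, and the bounded ones are estimated as zero.

\subsection{Two-Step Estimation}

The two-step estimator $\tilde\beta$ of \citet{FTS} is the least squares estimator computed from the observations with $\hat\mu_i=0$. It agrees wpg1 with the estimator \eqref{est} computed from the observations with $i>s_1$, so Theorem \ref{thm:law} covers it as well.

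\begin{thm}[Consistency and Limit Law of $\tilde\beta$]\label{thm:two}
Under Assumptions (A) and (B), $\tilde\beta\toP\beta^\star$ and
\[
\frac{n}{\sqrt{n\sigma^2+D_n^2}}\,(\tilde\beta-\beta^\star)\tod N(0,\Sigma^{-1}).
\]
\end{thm}

This contains their Theorem 3.5. The effect of the second step is to delete the term $s_1\lambda^2$ from \eqref{Vn}.

\section{Diverging Number of Structural Parameters}\label{sec:div}

Now let $d$ and the law of $X_0$ depend on $n$, while the law of $\epsilon_0$ stays fixed. Lemma \ref{lem:form} holds in every dimension, so only the probabilistic estimates change. We replace Assumption (L) by two conditions.
\begin{description}
\item[Assumption (L$'$):] $\lambda\to\infty$ and, wpg1, $\max_iR_i\le\lambda$.
\item[Assumption (M):] $\lambda_{\min}(\Sigma)$ is bounded away from zero and $\E\|X_0\|^4=O(d^2)$.
\end{description}

\begin{thm}[Limit Law of $\hat\beta$ for Growing $d$]\label{thm:div}
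Let Assumptions (L$'$) and (M) hold, and suppose that
\begin{equation}\label{growth}
d^3=o(n),\qquad sd^{3/2}=o(n),\qquad\sum_{i=1}^n\min\{\mu_i^{\star2},\lambda^2\}=o(n).
\end{equation}
Then $\hat\beta$ is unique wpg1 and $\|\hat\beta-\beta^\star\|=O_P(\sqrt{d/n})$. If $q$ is fixed and $A_n$ are $q\times d$ matrices with $\|A_n\|=O(1)$ and $A_n\Sigma^{-1}A_n^T\to\Gamma$, then
\[
\sqrt n\,A_n(\hat\beta-\beta^\star)\tod N(0,\sigma^2\Gamma).
\]
\end{thm}

Theorem 4.3 of \citet{FTS} gives this limit under hypotheses that include $d^5\log d=o(n)$. We check in Appendix \ref{app:div} that their hypotheses imply ours. We do not claim that \eqref{growth} is optimal.

\section{Conclusion and Discussion}\label{sec:conc}

The proof of Theorem \ref{thm:main} consists of the identity \eqref{form}, one truncated second moment estimate and one central limit theorem. It dispenses with the nine index sets of the original proof, with both treatments of the bounded parameters, and with the separate limits for the noise and for the positive and negative large parameters. One could also argue by the convexity method of \citet{HjortPollard1993}. That route still requires the limits of the score and of the curvature, and then needs their two lemmas to pass from the criterion to its minimizer. Here the passage is the equation $u=H^{-1}W$.

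Two restrictions of the original theorem remain. The penalty is the $\ell_1$ penalty, for which $\psi$ is monotone. The covariates are centered, which is what gives $W$ mean zero. With an intercept, incidental parameters of one sign would add a bias.

\appendix
\section{Appendix}

Besides the law of large numbers and Slutsky's lemma, we use the Lindeberg--Feller theorem in the following form \citep[Proposition 2.27]{Vaart1998}. For each $n$, let $Z_{n1},Z_{n2},\dots$ be finitely many independent centered random vectors of a fixed dimension. If $\sum_i\operatorname{Cov}(Z_{ni})\to\Gamma$ and $\sum_i\E[\|Z_{ni}\|^2\ind\{\|Z_{ni}\|>\delta\}]\to0$ for every $\delta>0$, then $\sum_iZ_{ni}\tod N(0,\Gamma)$.

\subsection{Proof of the Main Theorem}\label{app:main}

\begin{proof}[Proof of Lemma \ref{lem:form}]
Since $\psi$ is a primitive of the indicator of $[-\lambda,\lambda]$,
\[
w_i-\psi(Y_i-X_i^T\hat\beta)=\theta_iX_i^Tu,
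\qquad
\theta_i=\int_0^1\ind\{|\mu_i^\star+\epsilon_i-tX_i^Tu|\le\lambda\}\,dt\in[0,1].
\]
Multiply by $X_i$ and sum. By \eqref{score}, $W=Hu$ with $H=\sum_i\theta_iX_iX_i^T$. For $i\in G$ the integrand equals one whenever $t\|u\|\le1$, so $\theta_i\ge1/\max\{1,\|u\|\}$. This proves \eqref{form}, and \eqref{bound} follows from $u^THu=u^TW\le\|u\|\|W\|$.

If $\|W\|<\lambda_{\min}(S_G)$, then \eqref{bound} puts every minimizer in the ball $\|u\|\le1$. There the criterion is the strictly convex function $\sum_{i\in G}(\epsilon_i-X_i^Tu)^2$ plus a convex function, so the minimizer is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Since $\E R_0^2<\infty$, $s=o(n)$ and $\lambda\to\infty$,
\begin{equation}\label{small}
\E\sum_{i\notin G}R_i^2\le s\,\E R_0^2+n\,\E[R_0^2\ind\{R_0>\lambda\}]=o(n).
\end{equation}

\textbf{On $W$.} The weight $w_i$ is independent of $X_i$. Hence the independent vectors $w_iX_i$ are centered, and $\operatorname{Cov}(W)=v_n\Sigma$ with $v_n=\sum_i\E w_i^2$. Compare $w_i$ with $z_i=\psi(\mu_i^\star)+\epsilon_i$, for which $\sum_i\E z_i^2=V_n$. For $i\in G$ we have $w_i=z_i$. For every $i$ we have $|w_i-z_i|\le|\epsilon_i|$, because $w_i-\psi(\mu_i^\star)$ lies between $0$ and $\epsilon_i$. The triangle inequality in $L^2$ and \eqref{small} give $|\sqrt{v_n}-\sqrt{V_n}|=o(\sqrt n)$. As $V_n\ge n\sigma^2$, it follows that $v_n/V_n\to1$. Since $|w_i|\le\lambda\ll\sqrt n$, for every $\delta>0$,
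\[
\frac1{V_n}\sum_{i=1}^n\E\Big[w_i^2\|X_i\|^2\ind\{\|w_iX_i\|>\delta\sqrt{V_n}\}\Big]
\le\frac{v_n}{V_n}\,\E\Big[\|X_0\|^2\ind\{\|X_0\|>\delta\sigma\sqrt n/\lambda\}\Big]\to0.
\]
Thus $W/\sqrt{V_n}\tod N(0,\Sigma)$. In particular $W/n\toP0$, because $V_n\le n(\sigma^2+\lambda^2)=o(n^2)$.

\textbf{On $H$.} The law of large numbers gives $S/n\toP\Sigma$. By \eqref{small}, $\|S-S_G\|=o_P(n)$, so $S_G/n\toP\Sigma$ too. Lemma \ref{lem:form} now shows that the minimizer is unique wpg1 and that $u\toP0$. Then \eqref{form} reads $S_G\preceq H\preceq S$ wpg1, whence $H/n\toP\Sigma$. By Slutsky's lemma,
\[
\frac{n}{\sqrt{V_n}}\,u=\Big(\frac Hn\Big)^{-1}\frac{W}{\sqrt{V_n}}\tod N(0,\Sigma^{-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $P(\|X_0\|>\kappa_n)\to0$ and $X_0$ is not almost surely zero, $\liminf\kappa_n>0$. So (B) implies (L), and Theorem \ref{thm:law} applies with $V_n$ given by \eqref{Vn}. If $s_2\ll\sqrt n/(\kappa_n\gamma_n)$, then $D_n\le s_2\gamma_n\ll\sqrt n$. Hence $D_n^2\ll n$ under either hypothesis. In the three cases, $V_n$ is therefore asymptotic to $n\sigma^2$, $n(b+\sigma^2)$ and $s_1\lambda^2$, respectively.
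\end{proof}

\subsection{Proofs on Selection and Two-Step Estimation}

\begin{proof}[Proof of Theorem \ref{thm:select}]
As shown above, (A) and (B) imply (L). Hence wpg1 $\|u\|\le1$, and every residual $Y_i-X_i^T\hat\beta$ is within $\gamma_n+\kappa_n$ of $\mu_i^\star$. For large $n$, (B) gives $2\gamma_n+\kappa_n<\lambda$ and $\min_{i\le s_1}|\mu_i^\star|>2\lambda$. So the absolute residual exceeds $\lambda$ exactly when $i\le s_1$. Apply \eqref{select}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $(\check\mu,\check\beta)$ be the estimator \eqref{est} computed from the $m=n-s_1$ observations with $i>s_1$. Since $m/n\to1$, the proofs of Theorems \ref{thm:law} and \ref{thm:select} apply to this sample, with the same $\lambda$, $\kappa_n$ and $\gamma_n$. The first shows that $\check\beta$ is consistent and that
\[
m(m\sigma^2+D_n^2)^{-1/2}(\check\beta-\beta^\star)\tod N(0,\Sigma^{-1}).
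\]
The second shows that wpg1 $\check\mu=0$, so that $\check\beta$ is the least squares estimator on this sample. By Theorem \ref{thm:select} for the full sample, that estimator is $\tilde\beta$ wpg1.
\end{proof}

\subsection{Proofs for a Diverging Dimension}\label{app:div}

\begin{proof}[Proof of Theorem \ref{thm:div}]
As before, $|w_i-\psi(\mu_i^\star)-\epsilon_i|\le|\epsilon_i|$, and the left side vanishes if $\mu_i^\star=0$ and $|\epsilon_i|\le\lambda$. Therefore
\begin{equation}\label{close}
\sum_i\E(w_i-\epsilon_i)^2\le2\sum_i\psi(\mu_i^\star)^2+2s\sigma^2+2n\,\E[\epsilon_0^2\ind\{|\epsilon_0|>\lambda\}]=o(n).
\end{equation}
It follows that $\E\|W\|^2=\E\|X_0\|^2\sum_i\E w_i^2=O(nd)$.

\textbf{On $H$.} Bounding the operator norm by the Frobenius norm gives
\begin{equation}\label{gram}
\E\|S/n-\Sigma\|^2\le\E\|X_0\|^4/n=O(d^2/n).
\end{equation}
By (L$'$), wpg1, $\|S-S_G\|\le\sum_{i:\mu_i^\star\ne0}\|X_i\|^2=O_P(sd)$. By \eqref{growth}, both $S/n$ and $S_G/n$ are thus within $o_P(d^{-1/2})$ of $\Sigma$. Lemma \ref{lem:form} gives uniqueness wpg1 and $\|u\|=O_P(\sqrt{d/n})$, and then $\|H/n-\Sigma\|=o_P(d^{-1/2})$. With $\xi_i=A_n\Sigma^{-1}X_i$, the identity $Hu=W$ yields
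\[
\sqrt n\,A_nu=\frac1{\sqrt n}\sum_iw_i\xi_i+A_n\Sigma^{-1}(\Sigma-H/n)\sqrt n\,u
=\frac1{\sqrt n}\sum_iw_i\xi_i+o_P(1).
\]

\textbf{On the sum.} The vector $\xi_0$ is centered, with $\operatorname{Cov}(\xi_0)\to\Gamma$, $\E\|\xi_0\|^2=O(1)$ and $\E\|\xi_0\|^4=O(d^2)$. By \eqref{close}, $n^{-1/2}\sum_i(w_i-\epsilon_i)\xi_i$ tends to zero in $L^2$, so we may replace $w_i$ by $\epsilon_i$. Conditioning on $\epsilon_0$, we get, for a constant $C$ and every $\delta>0$,
\[
\E\big[\epsilon_0^2\|\xi_0\|^2\ind\{\|\epsilon_0\xi_0\|>\delta\sqrt n\}\big]
\le C\,\E\Big[\epsilon_0^2\min\Big\{1,\frac{\epsilon_0^2d^2}{\delta^2n}\Big\}\Big].
\]
The right side tends to zero by dominated convergence. Hence $n^{-1/2}\sum_i\epsilon_i\xi_i\tod N(0,\sigma^2\Gamma)$.
\end{proof}

\begin{proof}[Deduction of Theorem 4.3 of \citet{FTS}]
The hypotheses of that theorem include our conditions on $A_n$ and $\lambda_{\min}(\Sigma)$, Assumption (A), and Assumption (B) with $\sqrt d\,\kappa_n\ll\lambda$ in place of $\kappa_n\ll\lambda\ll\sqrt n$. They also include
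\[
\sum_{j=1}^d(\E X_{0j}^4)^{1/2}=O(d),\qquad d^5\log d=o(n),\qquad
\sqrt d\,\kappa_n(s_1\lambda+s_2\gamma_n)=o(\sqrt n).
\]
The first of these gives (M) by Minkowski's inequality, and the second gives $d^3=o(n)$. By (A) and \eqref{gram}, wpg1, $\kappa_n^2\ge\|S/n\|\ge\lambda_{\min}(\Sigma)/2$, so $\liminf\kappa_n>0$. Also $\liminf\gamma_n>0$, because $\sigma>0$. Thus $\lambda\to\infty$ and $\gamma_n+\kappa_n\le\lambda$ for large $n$, which gives (L$'$). The third condition now implies $s_1\lambda+s_2\gamma_n=o(\sqrt n)$. Hence $s=o(\sqrt n)$, so that $sd^{3/2}=o(n)$, and
\[
\sum_i\min\{\mu_i^{\star2},\lambda^2\}\le(s_1\lambda+s_2\gamma_n)^2=o(n).
\]
This verifies \eqref{growth}, and Theorem \ref{thm:div} applies.
\end{proof}

\end{document}
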